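\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=red]{hyperref}

\setlist[enumerate]{font=\normalfont, label=(\alph*)}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remarks}[thm]{Remarks}
\newtheorem{example}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Go}{G^{(0)}}
\newcommand{\Gc}{G^{(2)}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\Aut}{\operatorname{Aut}}
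\newcommand{\diag}{\operatorname{diag}}
\newcommand{\EL}{\operatorname{EL}}
\newcommand{\Emb}{\operatorname{Emb}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\chr}{\operatorname{char}}

\title[Simplicity of twisted Steinberg algebras is arithmetic]{Simplicity of twisted Steinberg algebras is an arithmetic property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that simplicity of a twisted Steinberg algebra is not determined by the groupoid and its twist, regarded as an abstract extension: it depends on additive relations among the values of the $2$-cocycle. For every nonempty union $S$ of Galois-invariant subgroups of $\Qb^\times$, we construct a two-generator group $\Gamma$ and an integer-valued $2$-cocycle $c$ such that $A_\C(\Gamma,q^c)$ is simple if and only if $q \notin S$. In particular, there is such a family that is simple exactly when $q$ is transcendental. We deduce that an automorphism of the discrete circle group can turn a nonsimple twisted Steinberg algebra into a simple one, and we obtain locally finite examples of the same phenomenon over $\overline{\F}_p$. We also determine the sets of characteristics in which the algebra of a $\{\pm1\}$-valued $2$-cocycle on an ample Hausdorff groupoid can fail to be simple.
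\end{abstract}

\maketitle

\section{Introduction}

Much of the appeal of Steinberg algebras comes from the fact that their ring-theoretic properties can be read off from the underlying groupoid. The model result is the simplicity theorem of \cite{BCFS2014, CE-M2015}: over any field $K$, the algebra $A_K(G)$ of an ample Hausdorff groupoid $G$ is simple precisely when $G$ is minimal and effective. When Armstrong, Clark, Courtney, Lin, McCormick, and Ramagge introduced twisted Steinberg algebras $A_K(G,\sigma)$, they proved that these two conditions remain sufficient \cite[Theorem~6.2]{ACCLMR2022}. Effectiveness is no longer necessary, as quantum tori show, and they singled out the search for necessary and sufficient conditions on $G$ and $\sigma$ as a hard problem \cite[Remark~6.3]{ACCLMR2022}.

The known cases suggest what a solution ought to look like. A quantum torus is simple exactly when its commutator pairing is nondegenerate \cite{MP1988}. On the analytic side, Kleppner's condition \cite{Kleppner1962} characterises simplicity of twisted C*-algebras of FC-hypercentral groups \cite{BO2016}, and there are dynamical criteria for twisted C*-algebras of higher-rank graphs \cite{KPS2016} and of Deaconu--Renault groupoids \cite{ABS2024}. Sufficient conditions for more general crossed product rings of ample groupoids were given recently in \cite{Crossed2026}. One would therefore hope for an algebraic criterion phrased in terms of orbits, isotropy, and the way in which elements of the twist commute or split. Any condition of this kind uses only the multiplicative structure of the values of $\sigma$, and so cannot distinguish $\sigma$ from $\theta \circ \sigma$ when $\theta$ is an automorphism of the group in which $\sigma$ takes its values.

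In this article we prove that there is no such criterion, and that the failure is severe. Given an integer-valued $2$-cocycle $c$ on $G$, consider the set
\[
N(G,c) \coloneqq \{ q \in \C^\times : A_\C(G,q^c) \text{ is not simple} \}.
\]
A multiplicative criterion would treat all $q$ of infinite order alike, as happens for the quantum torus of rank two, where $N(G,c)$ consists of the roots of unity. We show that \emph{every} nonempty union of Galois-invariant subgroups of $\Qb^\times$ is of the form $N(G,c)$, even with $G$ a two-generator group (Theorem~\ref{thm: realisation}). Thus simplicity can be equivalent to $q$ being transcendental, to $q$ not being an algebraic unit, or to $q$ not being a power of $2$. Twisting also makes simplicity sensitive to the characteristic of the field, in every way that the untwisted theorem does not rule out (Theorem~\ref{thm: characteristics}). For untwisted Steinberg algebras, dependence on the characteristic occurs only for non-Hausdorff groupoids \cite{CEPSS2019, SS2021}.

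These results all come from one computation. Let $F$ be an algebraic extension of $\Q$ or of $\F_p$, and let $T \le F^\times$. We construct a group $\Gamma$ and a $T$-valued $2$-cocycle $\sigma$ such that, for every field $K$ and every homomorphism $\chi\colon T \to K^\times$, the algebra $A_K(\Gamma,\chi\circ\sigma)$ is nonsimple if and only if $\chi$ is a product of field embeddings of $F$ and their reciprocals (Theorem~\ref{thm: main}). In other words, simplicity detects whether a multiplicative character is built from additive maps.

Several ingredients of the proof have precedents. Shortening a relation by taking commutators is the classical route to intersection theorems for group rings \cite{Passman1977}. The principle that ideals associated to diagonal direct limits should come from tensor powers of the natural representation appears in work of Zalesskii on locally finite groups \cite{Zalesskii1995} and of Baranov on Lie algebras \cite{Baranov1998}. Lemma~\ref{lemma: polynomial} is an elementary relative of the decomposition of multiplicative polynomial maps in \cite{DTV2023}, and we obtain finite generation by the wreath-product method of Neumann and Neumann \cite{NN1959}.

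Section~\ref{section: prelim} fixes notation. In Section~\ref{section: fields} we show, for arbitrary ample Hausdorff groupoids, that over algebraically closed fields the additive relations among the values of the cocycle are the only further information needed to determine simplicity. We construct our groups in Section~\ref{section: groups} and decide when their algebras are simple in Section~\ref{section: main}. Section~\ref{section: applications} contains the applications.

\section{Preliminaries} \label{section: prelim}

In this section we recall the definitions from \cite{ACCLMR2022} and describe the form they take for groups. All fields and all coefficient groups are discrete. Throughout, $K$ is a field with algebraic closure $\Kb$.

Let $G$ be an ample Hausdorff groupoid with unit space $\Go$, composable pairs $\Gc$, and isotropy $\Iso(G) = \bigcup_{x \in \Go} G^x_x$. Given an abelian group $T$, a \emph{$2$-cocycle} is a locally constant map $\sigma\colon \Gc \to T$ that satisfies
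\[
\sigma(\alpha,\beta)\,\sigma(\alpha\beta,\gamma) = \sigma(\alpha,\beta\gamma)\,\sigma(\beta,\gamma)
\]
and is trivial whenever one of its arguments is a unit. If $T \le K^\times$, then the \emph{twisted Steinberg algebra} $A_K(G,\sigma)$ is the space of locally constant compactly supported functions $G \to K$, with product
\[
(fg)(\gamma) = \sum_{\alpha\beta = \gamma} \sigma(\alpha,\beta)\,f(\alpha)\,g(\beta).
\]
The associated \emph{discrete twist} is the groupoid $G \times_\sigma T$, in which $(\alpha,z)(\beta,w) = (\alpha\beta,\sigma(\alpha,\beta)zw)$.

When the groupoid is a discrete group $\Gamma$, a discrete twist is a central extension $T \hookrightarrow E \twoheadrightarrow \Gamma$. For a homomorphism $\chi\colon T \to K^\times$, we write $K_\chi[E]$ for the quotient of the group algebra $K[E]$ obtained by identifying each $\lambda \in T$ with the scalar $\chi(\lambda)$. The image of any transversal for $T$ in $E$ is a basis of $K_\chi[E]$. A transversal containing $1$ determines a $2$-cocycle $\sigma\colon \Gamma \times \Gamma \to T$, and
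\[
K_\chi[E] \cong A_K(\Gamma,\chi\circ\sigma).
\]
We pass between these two descriptions without further comment.

For a unital ring $D$, we write $\EL_a(D)$ for the group generated by the elementary $a \times a$ matrices $e_{ij}(x)$, where $i \ne j$ and $x \in D$. This group is perfect when $a \ge 3$. For $x \in D^\times$, let $d_i(x)$ be the diagonal matrix with $x$ in position $i$ and $1$ in all other positions, and put $w_{ij}(x) \coloneqq e_{ij}(x)\,e_{ji}(-x^{-1})\,e_{ij}(x)$. Then $w_{ij}(1)$ is, up to a sign, the matrix of the transposition of $i$ and $j$, and
\begin{equation} \label{eqn: h}
h_{ij}(x) \coloneqq d_i(x)\,d_j(x^{-1}) = e_{ij}(x)\,e_{ji}(-x^{-1})\,e_{ij}(x)\,w_{ij}(-1).
\end{equation}
Moreover, for $x,y \in D^\times$, we have
\begin{equation} \label{eqn: Whitehead}
d_i(xyx^{-1}y^{-1}) = h_{ij}(x)\,h_{ij}(y)\,h_{ij}(x^{-1}y^{-1}).
\end{equation}

\section{Simplicity and the coefficient field} \label{section: fields}

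In this section we identify the information about a homomorphism $\chi\colon T \to K^\times$ on which simplicity of $A_K(G,\chi\circ\sigma)$ can depend. We use the standard fact that the tensor product of a simple unital $K$-algebra with one that is central simple is again simple.

\begin{lemma} \label{lemma: central}
Let $K$ be algebraically closed, let $G$ be an ample Hausdorff groupoid, and let $\sigma\colon \Gc \to K^\times$ be a $2$-cocycle. If $A_K(G,\sigma)$ is simple, then $1_V A_K(G,\sigma) 1_V$ is simple with centre $K$ for every nonempty compact open set $V \subseteq \Go$.
\end{lemma}

\begin{proof}
A nonzero corner of a simple ring is simple, so the centre of $1_V A_K(G,\sigma) 1_V$ is a field $L$. Elements of $L$ commute with $1_U$ for all compact open $U \subseteq V$, and so they are supported in $\Iso(G)$. Fix $x \in V$, and put $B \coloneqq A_K(G^x_x,\sigma)$. Restriction of functions to $G^x_x$ maps the corner onto $B$, and it respects any product in which one factor is supported in $\Iso(G)$. It therefore embeds $L$ in the centre of $B$.

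Suppose that $z \in L \setminus K$, and regard $z$ as an element of $B$. Its support is a finite conjugation-invariant set, and hence generates a group $H$ with finite conjugacy classes. By \cite{Neumann1951}, a finitely generated group with finite conjugacy classes has a finite normal subgroup with quotient $\Z^n$ for some $n \ge 0$. So $B_H \coloneqq A_K(H,\sigma)$ is $\Z^n$-graded, with finite-dimensional homogeneous components. For each $\lambda \in K$, the element $z - \lambda$ is invertible in $B$, and restricting its inverse to $H$ shows that it is invertible in $B_H$.

Let $C$ be the centre of the quotient of $B_H$ by a maximal proper graded ideal. Then $C$ is graded, and its nonzero homogeneous elements are invertible. Its degree-zero component is a finite field extension of $K$, and so equals $K$. By ordering $\Z^n$ and comparing highest and lowest terms, we see that every unit of $C$ is homogeneous. The images of $z$ and $z-1$ are both units of $C$, so the image of $z$ has degree zero, and hence equals some $\lambda \in K$. This contradicts the invertibility of $z - \lambda$.
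\end{proof}

We call the kernel of the ring homomorphism $\Z[T] \to K$ induced by $\chi$ the ideal of \emph{additive relations} of $\chi$.

\begin{prop} \label{prop: relations}
Let $G$ be an ample Hausdorff groupoid, and let $\sigma\colon \Gc \to T$ be a $2$-cocycle. Suppose that $K_1$ and $K_2$ are algebraically closed, and that $\chi_1\colon T \to K_1^\times$ and $\chi_2\colon T \to K_2^\times$ have the same additive relations. Then $A_{K_1}(G,\chi_1\circ\sigma)$ is simple if and only if $A_{K_2}(G,\chi_2\circ\sigma)$ is simple.
\end{prop}

\begin{proof}
Let $\mathfrak{p}$ be the common ideal of relations, let $K$ be an algebraic closure of the field of fractions of $\Z[T]/\mathfrak{p}$, and let $\chi\colon T \to K^\times$ be the canonical map. Both algebras are obtained from $A_K(G,\chi\circ\sigma)$ by extending scalars. If this algebra is not simple, then neither extension is simple. If it is simple, then by Lemma~\ref{lemma: central}, each extension is a directed union of simple rings, and so is simple.
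\end{proof}

We will combine examples using the following consequence of Lemma~\ref{lemma: central}.

\begin{lemma} \label{lemma: products}
Let $(\Gamma_i)_{i \in I}$ be groups with $2$-cocycles $\sigma_i\colon \Gamma_i \times \Gamma_i \to K^\times$, and equip the restricted product $\Gamma \coloneqq \bigoplus_i \Gamma_i$ with the $2$-cocycle $\sigma \coloneqq \prod_i \sigma_i$. If some $A_K(\Gamma_i,\sigma_i)$ is not simple, then $A_K(\Gamma,\sigma)$ is not simple. If every $A_{\Kb}(\Gamma_i,\sigma_i)$ is simple, then $A_K(\Gamma,\sigma)$ is simple.
\end{lemma}

\begin{proof}
We have $A_K(\Gamma,\sigma) \cong \bigotimes_i A_K(\Gamma_i,\sigma_i)$, which gives the first assertion. In the second case, Lemma~\ref{lemma: central} shows that $A_{\Kb}(\Gamma,\sigma)$ is a directed union of finite tensor products of central simple algebras. It is therefore simple, and hence so is $A_K(\Gamma,\sigma)$.
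\end{proof}

\section{Discrete twists arising from elementary matrices} \label{section: groups}

In this section and the next, $F$ is a field that is algebraic over its prime field, and $T$ is a subgroup of $F^\times$. We build a group of matrices whose scalar elements are exactly the elements of $T$. We first need a ring of coefficients.

\begin{lemma} \label{lemma: D}
There is a countable simple unital $F$-algebra $D$ with centre $F$ that has the following properties.
\begin{enumerate}
\item \label{item: commutators} Each element of $T$ is a product of commutators in $D^\times$.
\item \label{item: scalars} If $a,b \ge 2$ are coprime, and $\lambda \in F^\times$ satisfies $\lambda I_a \in \EL_a(D)$ and $\lambda I_b \in \EL_b(D)$, then $\lambda \in T$.
\item \label{item: locally finite} If $\chr F > 0$, then every finitely generated subring of $D$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
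First suppose that $T$ is a torsion group, as is always the case when $\chr F > 0$. Write $T$ as an increasing union of finite groups $T_j$ of orders $n_j$. Then $T_j$ is cyclic and contains every $n_j$th root of unity in $F$. Let $D$ be the union of the algebras $M_{n_j}(F)$ along unital embeddings. This is simple with centre $F$, and \ref{item: locally finite} is clear. A generator $\zeta$ of $T_j$ is the commutator of $\diag(1,\zeta,\dotsc,\zeta^{n_j-1})$ and a cyclic permutation matrix, which gives \ref{item: commutators}. If $\lambda$ is as in \ref{item: scalars}, then taking determinants at a sufficiently late stage gives $\lambda^{an_j} = \lambda^{bn_j} = 1$. Thus $\lambda^{n_j} = 1$, and $\lambda \in T$.

Now suppose that $T$ is not a torsion group. Then it is generated by its elements $\alpha_1,\alpha_2,\dotsc$ of infinite order. Let $D$ be the quantum torus over $F$ with invertible generators $u_j,v_j$ for $j \ge 1$, where $u_jv_j = \alpha_jv_ju_j$ and all other pairs of generators commute. The Laurent monomials form a basis of simultaneous eigenvectors for conjugation by the generators, and distinct monomials have distinct systems of eigenvalues. So every ideal of $D$ is spanned by monomials, as is the centre. Hence $D$ is simple with centre $F$. Property \ref{item: commutators} holds by construction.

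For \ref{item: scalars}, note that $D$ is an increasing union of Noetherian domains, and so has a division ring of fractions $\Delta$. Let $M$ be the group of nonzero scalar multiples of monomials. Its commutator subgroup is $T$. If we order the free abelian group of exponents, then taking leading terms is a multiplicative map $D \setminus \{0\} \to M$, and this induces a homomorphism from $\Delta^\times$ to the abelian group $M/T$. Composing it with the Dieudonn\'e determinant \cite{Dieudonne1943} gives a homomorphism $\operatorname{GL}_a(\Delta) \to M/T$ that is trivial on elementary matrices and sends $\lambda I_a$ to $\lambda^aT$. Thus any $\lambda$ as in \ref{item: scalars} satisfies $\lambda^a \in T$ and, likewise, $\lambda^b \in T$. Hence $\lambda \in T$.
\end{proof}

Fix such an algebra $D$. Put $(a_0,b_0) \coloneqq (5,3)$ and $(a_{n+1},b_{n+1}) \coloneqq (a_n+b_n,a_n)$, so that $a_n$ and $b_n$ are always coprime. Define
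\[
R_n \coloneqq M_{a_n}(D) \times M_{b_n}(D) \quad\text{and}\quad E_n \coloneqq \EL_{a_n}(D) \times \EL_{b_n}(D).
\]
We embed $R_n$ in $R_{n+1}$ by $(x,y) \mapsto (\diag(x,y),x)$. This embedding carries $E_n$ into $E_{n+1}$.

\begin{definition}
We write $R \coloneqq \bigcup_n R_n$ and $E(F,T) \coloneqq \bigcup_n E_n \le R^\times$.
\end{definition}

\begin{prop} \label{prop: E}
The group $E(F,T)$ is countable and perfect, and $E(F,T) \cap F^\times = T$. If $\chr F > 0$, then $E(F,T)$ is locally finite. If $\chr F = 0$, then $E(F,T)/T$ has an element of infinite order.
\end{prop}

\begin{proof}
Each $E_n$ is countable and perfect. Lemma~\ref{lemma: D}\ref{item: commutators} and equation~\eqref{eqn: Whitehead} show that $T \subseteq E_0$, and Lemma~\ref{lemma: D}\ref{item: scalars} shows that $E_n \cap F^\times \subseteq T$ for all $n$. Local finiteness follows from Lemma~\ref{lemma: D}\ref{item: locally finite}. In characteristic zero, no positive power of $e_{12}(1)$ is scalar.
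\end{proof}

Thus $T \hookrightarrow E(F,T) \twoheadrightarrow E(F,T)/T$ is a discrete twist.

When working in $R_n$, we regard the index sets of its two matrix factors as disjoint, and we call them the two \emph{components} at level $n$. For subsets $Y$ and $Y'$ of one component, $M(Y,Y') \subseteq R_n$ denotes the additive group of matrices supported on $Y \times Y'$. If $Y \cap Y' = \varnothing$, then $\xi \mapsto 1+\xi$ is an isomorphism from $M(Y,Y')$ onto an abelian subgroup of $E_n$. We use the notation $e_{ij}$, $d_i$, $w_{ij}$, and $h_{ij}$ for indices in one component, with the identity matrix in the other.

\section{Simplicity and algebraic characters} \label{section: main}

In this section we decide exactly when the algebras associated to $E \coloneqq E(F,T)$ are simple.

\begin{definition}
We call a homomorphism $\chi\colon T \to K^\times$ \emph{algebraic} if there exist $m \ge 0$, field embeddings $\tau_1,\dotsc,\tau_m\colon F \to \Kb$, and signs $\varepsilon_1,\dotsc,\varepsilon_m \in \{\pm1\}$ such that
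\begin{equation} \label{eqn: algebraic}
\chi(\lambda) = \tau_1(\lambda)^{\varepsilon_1} \dotsm \tau_m(\lambda)^{\varepsilon_m} \quad\text{for all } \lambda \in T.
\end{equation}
\end{definition}

The embeddings need not be distinct. If $\chr F \ne \chr K$, then the only algebraic character is the trivial one.

\begin{thm} \label{thm: main}
Let $F$ be a field that is algebraic over its prime field, let $T \le F^\times$, and let $E = E(F,T)$. For every field $K$ and every homomorphism $\chi\colon T \to K^\times$, the algebra $K_\chi[E]$ is simple if and only if $\chi$ is not algebraic.
\end{thm}

The proof uses four lemmas. The first gives the easier implication.

\begin{lemma} \label{lemma: not simple}
If $\chi$ is algebraic, then $K_\chi[E]$ is not simple.
\end{lemma}

\begin{proof}
Write $\chi$ as in \eqref{eqn: algebraic}. Let $B_l$ be the $\Kb$-algebra $R \otimes_{F,\tau_l} \Kb$ if $\varepsilon_l = 1$, and its opposite algebra if $\varepsilon_l = -1$. Then
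\[
\rho(g) \coloneqq g^{\varepsilon_1} \otimes \dotsb \otimes g^{\varepsilon_m}
\]
defines a homomorphism from $E$ to the units of the nonzero algebra $B_1 \otimes_{\Kb} \dotsb \otimes_{\Kb} B_m$, which we interpret as $\Kb$ if $m = 0$. Since $\rho(\lambda) = \chi(\lambda)$ for $\lambda \in T$, it induces a unital homomorphism on $K_\chi[E]$.

At a sufficiently high level, choose distinct off-diagonal matrix units $\xi_0,\dotsc,\xi_m$ in a single row, and put $g_j \coloneqq 1+\xi_j \in E$. We have $\xi_i\xi_j = 0$ for all $i$ and $j$. Each $\rho(g_j)-1$ is a sum of elementary tensors whose entries are $1$ or $\pm\xi_j$ and are not all $1$. Since there are only $m$ tensor positions, it follows that $\prod_{j=0}^m (\rho(g_j)-1) = 0$. In $K_\chi[E]$, however, $\prod_{j=0}^m (g_j-1)$ is a signed sum of $2^{m+1}$ elements of $E$ that are distinct modulo $T$, and so is nonzero. Thus the kernel of $\rho$ is a nonzero proper ideal.
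\end{proof}

For the other implication, we show that a relation of the kind just found holds in every proper quotient. In the next two lemmas, $Q$ is the quotient of $K_\chi[E]$ by a nonzero proper ideal, and $\pi\colon E \to Q^\times$ is the canonical homomorphism. When $1+\xi \in E$, we write
\[
\delta(\xi) \coloneqq \pi(1+\xi) - 1.
\]

\begin{lemma} \label{lemma: nilpotent}
There exist $k \ge 1$ and a level $N$ such that both components at level $N$ have at least $4k$ indices, and the following holds. If $Y$ and $Y'$ are disjoint subsets of one component, each with at most $2k$ elements, then
\begin{equation} \label{eqn: nilpotent}
\delta(\xi_1) \dotsm \delta(\xi_k) = 0 \quad\text{for all } \xi_1,\dotsc,\xi_k \in M(Y,Y').
\end{equation}
\end{lemma}

\begin{proof}
After multiplying a nonzero element of the ideal by a scalar and by an element of $E$, we obtain a relation
\begin{equation} \label{eqn: relation}
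1 + \sum_{i=1}^k c_i\,\pi(g_i) = 0,
\end{equation}
where $c_i \in K$ and $g_i \in E \setminus T$. Here $k \ge 1$ because $Q \ne 0$. By Proposition~\ref{prop: E}, no $g_i$ lies in $F$. Choose $n$ such that every $g_i$ lies in $R_{n-1}$. Then the first coordinate $x_i \in M_{a_n}(D)$ of $g_i$ at level $n$ is not central, because it has both coordinates at level $n-1$ as diagonal blocks. Choose $y_i \in M_{a_n}(D)$ with $x_iy_i \ne y_ix_i$.

At a level $N > n$, each coordinate of the image of $(x,y) \in R_n$ is block diagonal with blocks $x$ and $y$, and the number of blocks of the first kind tends to infinity with $N$. Choose $N$ such that there are at least $6k$ of these in each coordinate. Fix a component at level $N$, and let $C_1,\dotsc,C_k,C_1',\dotsc,C_k'$ be the index sets of $2k$ such blocks. Choose disjoint sets $Y$ and $Y'$ of size $2k$ from the remaining indices in this component. Put
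\[
U \coloneqq 1 + M\big(Y \cup C_1 \cup \dotsb \cup C_k,\ Y' \cup C_1' \cup \dotsb \cup C_k'\big).
\]
This is an abelian subgroup of $E$, so $\pi(U)$ spans a commutative subalgebra $Q_0$ of $Q$.

We first move the relation \eqref{eqn: relation} into $Q_0$. Let $\nu_i \in M(C_i,C_i')$ be the matrix $y_i$ placed in the block $C_i \times C_i'$. Then $g_i\nu_i$ and $\nu_ig_i$ are the matrices $x_iy_i$ and $y_ix_i$ placed in the same block. Hence $s_i \coloneqq 1+g_i\nu_i$ and $t_i \coloneqq 1+\nu_ig_i$ belong to $U$, and $s_ig_i = g_it_i$. Define linear maps $\Phi_i\colon Q \to Q$ by
\[
\Phi_i(u) \coloneqq \pi(s_i)\,u - u\,\pi(t_i).
\]
These maps commute with one another because $U$ is abelian, and $\Phi_i(\pi(g_i)) = 0$. Applying $\Phi_1 \dotsm \Phi_k$ to \eqref{eqn: relation} therefore gives $\prod_{i=1}^k (\pi(s_i)-\pi(t_i)) = 0$. Dividing by the units $\pi(t_i)$, we obtain
\begin{equation} \label{eqn: eta}
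\delta(\eta_1) \dotsm \delta(\eta_k) = 0, \quad\text{where } \eta_i \coloneqq g_i\nu_i - \nu_ig_i \in M(C_i,C_i') \setminus \{0\}.
\end{equation}

We now vary the $k$ factors independently. Given $p_i \in M(Y,C_i)$ and $r_i \in M(C_i',Y')$ for $1 \le i \le k$, the element $g \coloneqq (1+\sum_i p_i)(1-\sum_i r_i)$ of $E$ satisfies
\[
g\eta_ig^{-1} = (1+p_i)\,\eta_i\,(1+r_i).
\]
Let $J_i$ be the ideal of $Q_0$ generated by the elements $\delta\big((1+p)\eta_i(1+r)\big)$, where $p \in M(Y,C_i)$ and $r \in M(C_i',Y')$. Conjugating \eqref{eqn: eta} by all possible $\pi(g)$ shows that $J_1 \dotsm J_k = 0$. The set of all $\xi$ such that $1+\xi \in U$ and $\delta(\xi) \in J_i$ is an additive group, and so it contains
\[
p\eta_ir = (1+p)\eta_i(1+r) - (1+p)\eta_i - \eta_i(1+r) + \eta_i.
\]
Since $\eta_i \ne 0$ and $D$ is simple, the matrices $p\eta_ir$ generate $M(Y,Y')$ additively. Thus $\delta(M(Y,Y')) \subseteq J_i$ for each $i$, which proves \eqref{eqn: nilpotent} for our chosen sets $Y$ and $Y'$. Conjugating by products of the matrices $w_{ij}(1)$ gives \eqref{eqn: nilpotent} for every pair of disjoint sets of size $2k$ in the component, and hence also for smaller sets.
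\end{proof}

Fix $k$ and $N$ as in Lemma~\ref{lemma: nilpotent}. Let $\Lambda$ be the abelian group of diagonal matrices in $E_N$ with entries in $F^\times$. It contains $h_{ij}(\mu)$ for $\mu \in F^\times$, by \eqref{eqn: h}, and it contains $d_i(\lambda)$ for $\lambda \in T$, by \eqref{eqn: Whitehead} and Lemma~\ref{lemma: D}\ref{item: commutators}. The span of $\pi(\Lambda)$ is a nonzero commutative $K$-algebra, so it admits a unital $K$-algebra homomorphism $\varphi$ into an algebraically closed field $\Omega \supseteq \Kb$. We extend $\varphi$ to a $K$-linear map $Q \to \Omega$.

\begin{lemma} \label{lemma: trivial index}
Each component at level $N$ contains an index $j$ such that $\varphi(\pi(d_j(\lambda))) = 1$ for all $\lambda \in T$.
\end{lemma}

\begin{proof}
Choose distinct indices $i_1,\dotsc,i_{2k},j_1,\dotsc,j_{2k}$ in the component. Let $H_l$ be the group generated by $e_{i_lj_l}(D)$ and $e_{j_li_l}(D)$. The groups $H_1,\dotsc,H_{2k}$ commute with one another. We claim that
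\begin{equation} \label{eqn: product}
\prod_{l=1}^{2k} (\pi(g_l)-1) = 0 \quad\text{whenever } g_l \in H_l \text{ for each } l.
\end{equation}
By expressing $g_l$ as a product of generators and telescoping, we can write $\pi(g_l)-1$ as a sum of terms $\pi(g_l')\,\delta(\xi_l)$, where $g_l' \in H_l$ and $\xi_l$ is supported either at $(i_l,j_l)$ or at $(j_l,i_l)$. So the left-hand side of \eqref{eqn: product} is a sum of left multiples of products $\delta(\xi_1) \dotsm \delta(\xi_{2k})$ of commuting factors. Put $Y \coloneqq \{i_1,\dotsc,i_{2k}\}$ and $Y' \coloneqq \{j_1,\dotsc,j_{2k}\}$. In each such product, either $k$ of the $\xi_l$ lie in $M(Y,Y')$, or $k$ of them lie in $M(Y',Y)$. The claim now follows from \eqref{eqn: nilpotent}.

If the lemma were false, then for each $l$ we could choose $\lambda_l \in T$ with $\varphi(\pi(d_{j_l}(\lambda_l))) \ne 1$. By \eqref{eqn: Whitehead}, $g_l \coloneqq d_{j_l}(\lambda_l)$ lies in $H_l \cap \Lambda$. Applying $\varphi$ to \eqref{eqn: product} would then express $0$ as a product of nonzero elements of $\Omega$.
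\end{proof}

The last lemma is where the addition in $F$ enters. For $f\colon F \to \Omega$ and $y \in F$, define $(\partial_yf)(x) \coloneqq f(x+y)-f(x)$. We say that $f$ has \emph{degree less than $k$} if $\partial_{y_1} \dotsm \partial_{y_k}f = 0$ for all $y_1,\dotsc,y_k \in F$.

\begin{lemma} \label{lemma: polynomial}
Suppose that $P\colon F^3 \to \Omega$ has degree less than $k$ in each variable separately, and that $\psi(\mu) \coloneqq P(\mu,\mu^{-1},\mu)$ defines a homomorphism $\psi\colon F^\times \to \Omega^\times$. Then $\psi$ is a finite product of field embeddings $F \to \Omega$ and their reciprocals.
\end{lemma}

\begin{proof}
Let $F_0$ be a subfield of $F$ of finite degree $d$ over the prime field, and let $V$ be the space of functions $F_0 \to \Omega$ of degree less than $k$. Then $V$ is dual to $\Omega[F_0]/\omega^k$, where $\omega$ is the augmentation ideal of the group algebra of the additive group of $F_0$. We have $\omega/\omega^2 \cong \Omega \otimes_\Z F_0$. If $\chr F \ne \chr \Omega$, then this tensor product vanishes, so $\omega^k = \omega$, and $V$ consists of the constant functions. Since $F_0$ was arbitrary, $\psi$ is trivial in this case.

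Suppose that the characteristics agree, and choose coordinates on $F_0$ over the prime field. Polynomials of total degree less than $k$ in these coordinates belong to $V$, and we claim that they exhaust it. In characteristic zero, $\dim \omega/\omega^2 = d$, so $\dim V$ is at most the number of monomials of degree less than $k$ in $d$ variables. In characteristic $p$, we have $\Omega[F_0] \cong \Omega[t_1,\dotsc,t_d]/(t_1^p,\dotsc,t_d^p)$, so $\dim V$ is the number of such monomials in which all exponents are less than $p$. In each case the monomials being counted are linearly independent as functions on $F_0$, which proves the claim.

The $d$ embeddings $F_0 \to \Omega$ are linearly independent, so the coordinate functions are linear combinations of them. Thus $V$ is spanned by products of fewer than $k$ embeddings. Since $V$ is finite-dimensional, the restriction of $P$ to $F_0^3$ belongs to $V \otimes V \otimes V$. It follows that $\psi|_{F_0^\times}$ is a linear combination of characters of the form
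\begin{equation} \label{eqn: monomial}
\tau_1^{\varepsilon_1} \dotsm \tau_{3k}^{\varepsilon_{3k}},
\end{equation}
where the $\tau_l$ are embeddings and $\varepsilon_l \in \{0,\pm1\}$. By linear independence of characters, it is equal to one of them.

Finally, every embedding of $F_0$ extends to $F$, and the set $\Emb(F,\Omega)$ of embeddings of $F$ is compact in its profinite topology. For each $F_0$, the tuples in $\big(\Emb(F,\Omega) \times \{0,\pm1\}\big)^{3k}$ for which \eqref{eqn: monomial} agrees with $\psi$ on $F_0^\times$ form a nonempty closed set. These sets decrease as $F_0$ increases, so they have a common point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
One implication is Lemma~\ref{lemma: not simple}. For the other, suppose that $K_\chi[E]$ has a nonzero proper ideal, and let $\pi$, $k$, $N$, and $\varphi$ be as above. Fix a component at level $N$, and let $j$ be an index in it given by Lemma~\ref{lemma: trivial index}. For any other index $i$ in this component, define $P\colon F^3 \to \Omega$ by
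\[
P(x,y,z) \coloneqq \varphi\big(\pi\big(e_{ij}(x)\,e_{ji}(-y)\,e_{ij}(z)\,w_{ij}(-1)\big)\big).
\]
Taking $k$ differences in any one variable inserts a product of the form \eqref{eqn: nilpotent} into the argument of $\varphi$, so $P$ has degree less than $k$ in each variable. By \eqref{eqn: h}, we have $P(\mu,\mu^{-1},\mu) = \varphi(\pi(h_{ij}(\mu)))$, and this is a character of $F^\times$ because $\varphi \circ \pi$ is multiplicative on $\Lambda$. Lemma~\ref{lemma: polynomial} shows that it is a product of embeddings and their reciprocals. These embeddings take values in $\Kb$, since $F$ is algebraic over its prime field.

For $\lambda \in T$, we have $d_i(\lambda) = h_{ij}(\lambda)\,d_j(\lambda)$, and so $\varphi(\pi(d_i(\lambda))) = \varphi(\pi(h_{ij}(\lambda)))$ by our choice of $j$. Thus, for every index $i$ in either component, the character $\lambda \mapsto \varphi(\pi(d_i(\lambda)))$ of $T$ has the form \eqref{eqn: algebraic}. The scalar matrix $\lambda$ is the product of all the $d_i(\lambda)$, and hence
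\[
\chi(\lambda) = \varphi(\pi(\lambda)) = \prod_i \varphi(\pi(d_i(\lambda))).
\]
Therefore, $\chi$ is algebraic.
\end{proof}

\section{Consequences for the simplicity problem} \label{section: applications}

In this section we apply Theorem~\ref{thm: main} first to one-parameter families of $2$-cocycles, then to automorphisms of the coefficient group, and finally to $2$-cocycles with values in $\{\pm1\}$.

\subsection{One-parameter families}

Let $G$ be an ample Hausdorff groupoid, let $c\colon \Gc \to \Z$ be a $2$-cocycle, and recall that $N(G,c)$ is the set of $q \in \C^\times$ for which $A_\C(G,q^c)$ is not simple. Applying a field automorphism to the values of functions shows that $N(G,c)$ is invariant under $\Aut(\C)$. If $1 \notin N(G,c)$, then $G$ is minimal and effective by \cite[Theorem~4.1]{BCFS2014}, and so $N(G,c)$ is empty by \cite[Theorem~6.2]{ACCLMR2022}. Thus a nonempty set of the form $N(G,c)$ must be Galois-invariant and contain $1$.

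\begin{thm} \label{thm: realisation}
Let $S$ be a nonempty union of $\operatorname{Gal}(\Qb/\Q)$-invariant subgroups of $\Qb^\times$. There exist a two-generator group $\Gamma$ and a $2$-cocycle $c\colon \Gamma \times \Gamma \to \Z$ such that $N(\Gamma,c) = S$.
\end{thm}

We first treat the group $S_\alpha$ generated by the Galois conjugates of a single number $\alpha \in \Qb^\times$.

\begin{lemma} \label{lemma: one orbit}
For each $\alpha \in \Qb^\times$, there exist a countable group $\Gamma_\alpha$ with an element of infinite order and a $2$-cocycle $c_\alpha\colon \Gamma_\alpha \times \Gamma_\alpha \to \Z$ such that $\Gamma_\alpha \times_{c_\alpha} \Z$ is perfect and $N(\Gamma_\alpha,c_\alpha) = S_\alpha$.
\end{lemma}

\begin{proof}
If $\alpha$ is not a root of unity, then take the central extension $E(F,T)$ with $F = \Q(\alpha)$ and $T = \langle\alpha\rangle \cong \Z$. The character $\alpha \mapsto q$ is algebraic exactly when $q \in S_\alpha$, so the result follows from Theorem~\ref{thm: main} and Proposition~\ref{prop: E}.

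Suppose that $\alpha$ has finite order $n$, so that $S_\alpha = \langle\alpha\rangle$. Let $\beta \coloneqq 2^{1/n}$, $F \coloneqq \Q(\beta)$, and $T \coloneqq \langle\beta,3\rangle \cong \Z^2$. Then $E(F,T)/\langle3\rangle$ is a perfect central extension of $E(F,T)/T$ by $\langle\beta\rangle \cong \Z$. The parameter $q$ corresponds to the character $\chi$ of $T$ with $\chi(\beta) = q$ and $\chi(3) = 1$. The embeddings of $F$ in $\C$ are given by $\tau_j(\beta) = \alpha^j\beta$ for $0 \le j < n$. A product $\prod_j \tau_j^{m_j}$ is trivial at $3$ if and only if $\sum_j m_j = 0$, and its value at $\beta$ is then $\alpha^{\sum_j jm_j}$. So $\chi$ is algebraic exactly when $q \in \langle\alpha\rangle$, and we conclude as before.
\end{proof}

The next lemma allows us to pass to two generators without changing the set of exceptional parameters.

\begin{lemma} \label{lemma: two generators}
Let $\Gamma$ be a countable group with an element of infinite order, and let $c\colon \Gamma \times \Gamma \to \Z$ be a $2$-cocycle such that $\Gamma \times_c \Z$ is perfect. There exist a two-generator group $\Gamma'$ and a $2$-cocycle $c'\colon \Gamma' \times \Gamma' \to \Z$ such that $N(\Gamma',c') = N(\Gamma,c)$.
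\end{lemma}

\begin{proof}
Write $E \coloneqq \Gamma \times_c \Z$, and let $Z \le E$ be the central copy of $\Z$. Choose a sequence $g_0,g_1,\dotsc$ in which every element of $E$ occurs infinitely often. Consider the unrestricted wreath product $E^\Z \rtimes \langle s\rangle$, where $(sws^{-1})(m) = w(m-1)$ for $w \in E^\Z$. Define $f \in E^\Z$ by $f(2^n) \coloneqq g_n$ for $n \ge 0$, and $f(m) \coloneqq 1$ for all other $m$. Put $f_j \coloneqq s^jfs^{-j}$ and $W \coloneqq \langle f,s\rangle$.

A nonzero integer is a difference of two powers of $2$ in at most one way. So for $m \ne n$, the commutator $[f_{-2^m},f_{-2^n}]$ takes the value $[g_m,g_n]$ at $0$ and is trivial elsewhere. Since $E$ is perfect, it follows that $W$ contains $W_0 \coloneqq \bigoplus_\Z E$ as a normal subgroup. Let $Z_0$ be the kernel of the multiplication map $\bigoplus_\Z Z \to Z$. Then $W/Z_0$ is a central extension by $Z$ of the two-generator group $\Gamma' \coloneqq W/\bigoplus_\Z Z$. Let $c'$ be a corresponding $2$-cocycle.

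Fix $q \in \C^\times$, and put $B \coloneqq A_\C(\Gamma,q^c)$ and $B' \coloneqq A_\C(\Gamma',q^{c'})$. The image of $W_0$ in $B'$ spans a copy $B_0$ of $\bigotimes_\Z B$, and
\[
B' = \bigoplus_w B_0w,
\]
where $w$ ranges over a transversal for $W_0$ in $W$ that contains $1$. Conjugation by $s$ shifts the tensor factors of $B_0$, and conjugation by $f$ acts on each factor by an inner automorphism. If $I$ is a nonzero proper ideal of $B$, then the kernel $J$ of $B_0 \to \bigotimes_\Z (B/I)$ is therefore $W$-invariant, and $\bigoplus_w Jw$ is a nonzero proper ideal of $B'$.

Conversely, suppose that $B$ is simple. By Lemmas~\ref{lemma: central} and~\ref{lemma: products}, $B$ has centre $\C$ and $B_0$ is simple. We claim that if $w \in W$ induces an inner automorphism of $B_0$, then $w \in W_0$. An inner automorphism fixes all but finitely many tensor factors pointwise. Since $B \ne \C$, this forces $w \in E^\Z$, and since $B$ has centre $\C$, it also forces $w(m) \in Z$ for all but finitely many $m$. Write $w$ as a word in the elements $f_j^{\pm1}$ with $|j| \le r$, and let $k_j$ be the exponent sum of $f_j$. For all sufficiently large $n$, we have
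\[
w(2^n+j) = g_n^{k_j} \quad\text{whenever } |j| \le r,
\]
and $w$ is trivial at all but finitely many of the remaining integers. Infinitely many of the $g_n$ have infinite order modulo $Z$, so every $k_j$ is zero. Thus $w \in W_0$, as claimed.

Now let $I'$ be a nonzero ideal of $B'$, and choose a nonzero element $x = \sum_w b_ww$ of $I'$ with as few nonzero coefficients as possible. We may assume that $b_1 \ne 0$, and then, since $B_0$ is simple, that $b_1 = 1$. For $b \in B_0$, the element $bx-xb$ of $I'$ has fewer nonzero coefficients than $x$, and so is zero. Hence $b\,b_w = b_w\,(wbw^{-1})$ for all $b$ and $w$. If $b_w \ne 0$, then $B_0b_w = b_wB_0$ is a nonzero ideal of $B_0$, so $b_w$ is invertible and $w$ induces an inner automorphism. By the claim, $w = 1$. Therefore $x = 1$, and $B'$ is simple.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: realisation}]
The set $S$ is countable, and $S = \bigcup_{\alpha \in S} S_\alpha$. Take the pairs $(\Gamma_\alpha,c_\alpha)$ from Lemma~\ref{lemma: one orbit}, and put $\Gamma \coloneqq \bigoplus_{\alpha \in S} \Gamma_\alpha$ and $c \coloneqq \sum_{\alpha \in S} c_\alpha$. Lemma~\ref{lemma: products} gives $N(\Gamma,c) = S$. The group $\Gamma \times_c \Z$ is perfect, because it is a quotient of $\bigoplus_\alpha (\Gamma_\alpha \times_{c_\alpha} \Z)$. Now apply Lemma~\ref{lemma: two generators}.
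\end{proof}

\begin{example}
Taking $S = \Qb^\times$ gives a two-generator group $\Gamma$ and a $2$-cocycle $c$ such that $A_\C(\Gamma,q^c)$ is simple if and only if $q$ is transcendental. Other choices of $S$ include $\Q^\times$, the group of algebraic units, and $\{2^n : n \in \Z\}$. In the last case, the algebra is simple for $q = 3$ but not for $q = 2$.
\end{example}

\subsection{Automorphisms of the coefficient group}

Let $\sigma\colon \Gc \to T$ be a $2$-cocycle, and let $\theta \in \Aut(T)$. Then $(\gamma,z) \mapsto (\gamma,\theta(z))$ is an isomorphism of topological groupoids
\[
G \times_\sigma T \to G \times_{\theta\circ\sigma} T
\]
that covers the identity map on $G$. So the two twists have the same commutation relations and split over the same subgroupoids. They differ only in how the central copy of $T$ is identified with a group of scalars. The next result shows that no property of the abstract extension characterises simplicity. We write $\T_d$ for the circle group with the discrete topology.

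\begin{cor} \label{cor: no criterion}
In each of the following cases, there exist a group $\Gamma$, a $2$-cocycle $\sigma\colon \Gamma \times \Gamma \to T$, and $\theta \in \Aut(T)$ such that $A_K(\Gamma,\theta\circ\sigma)$ is simple and $A_K(\Gamma,\sigma)$ is not:
\begin{enumerate}
\item \label{item: complex} $K = \C$, $T = \T_d$, and $\Gamma$ has two generators;
\item \label{item: modular} $K = \overline{\F}_p$ for any given prime $p$, $T = K^\times$, and $\Gamma$ is countable and locally finite.
\end{enumerate}
\end{cor}

\begin{proof}
For \ref{item: complex}, let $\alpha \coloneqq (3+4i)/5 \in \T_d$. This is not an algebraic integer, so it has infinite order, and its Galois conjugates are $\alpha^{\pm1}$. Apply Theorem~\ref{thm: realisation} with $S = \langle\alpha\rangle$, and put $\sigma \coloneqq \alpha^c$. The torsion subgroup of $\T_d$ is divisible, so each element of infinite order lies in a complement of it. All such complements are isomorphic rational vector spaces, and hence $\Aut(\T_d)$ acts transitively on the elements of infinite order. Choose $\theta$ with $\theta(\alpha) = -\alpha$. Then $\theta\circ\sigma = (-\alpha)^c$, and $-\alpha \notin S$.

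For \ref{item: modular}, take the twist $E(F,T)$ with $F = K$ and $T = K^\times$. The identity map of $T$ is algebraic, so by Theorem~\ref{thm: main} and Proposition~\ref{prop: E}, it is enough to find an automorphism of $T$ that is not. The profinite group $\Aut(T) \cong \prod_{\ell \ne p} \Z_\ell^\times$ maps onto $\Aut(\F_{p^n}^\times)$. The latter group has order $\phi(p^n-1) \ge \sqrt{(p^n-1)/2}$, where $\phi$ is Euler's function. For fixed $m$, the characters of the form \eqref{eqn: algebraic} have at most $(2n)^m$ distinct restrictions to $\F_{p^n}^\times$. Letting $n \to \infty$ and then taking the union over $m$, we see that the algebraic automorphisms form a Haar-null subset of $\Aut(T)$.
\end{proof}

\subsection{Twisting by signs}

A $2$-cocycle with values in $\{\pm1\}$ defines a twisted Steinberg algebra over every field. We now determine how simplicity can vary with the characteristic.

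\begin{thm} \label{thm: characteristics}
Let $\PP$ be a set whose elements are primes or zero. The following are equivalent:
\begin{enumerate}[label=(\arabic*)]
\item \label{item: exists} there exist an ample Hausdorff groupoid $G$ and a $2$-cocycle $\sigma\colon \Gc \to \{\pm1\}$ such that, for every field $K$, the algebra $A_K(G,\sigma)$ is simple if and only if $\chr K \notin \PP$;
\item \label{item: two} $\PP$ is empty or $2 \in \PP$.
\end{enumerate}
When these conditions hold, $G$ can be taken to be a countable group, which can be taken to be locally finite if $0 \notin \PP$.
\end{thm}

\begin{proof}
Suppose that \ref{item: exists} holds and that $2 \notin \PP$. Then the untwisted algebra $A_{\F_2}(G)$ is simple, so $G$ is minimal and effective by \cite[Theorem~4.1]{CE-M2015}. By \cite[Theorem~6.2]{ACCLMR2022}, $\PP$ is empty.

Conversely, if $\PP$ is empty, then take the trivial group. Suppose that $2 \in \PP$. For each $p \in \PP \setminus \{2\}$, let $F$ be the prime field of characteristic $p$, and let $(\Gamma_p,\sigma_p)$ be the group and $2$-cocycle given by $E(F,\{\pm1\})$. The natural map $\{\pm1\} \to K^\times$ is algebraic precisely when $\chr K \in \{2,p\}$. By Theorem~\ref{thm: main}, these are exactly the characteristics in which $A_K(\Gamma_p,\sigma_p)$ is not simple. Let $(\Gamma_2,\sigma_2)$ be given by the dihedral group of order $8$, viewed as an extension by its centre. Then $A_K(\Gamma_2,\sigma_2) \cong M_2(K)$ if $\chr K \ne 2$, and otherwise it is a nonsimple group algebra. By Lemma~\ref{lemma: products}, the group $\bigoplus_{p \in \PP} \Gamma_p$ with the product $2$-cocycle satisfies \ref{item: exists}. The final assertion follows from Proposition~\ref{prop: E}.
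\end{proof}

\begin{remarks} \leavevmode
\begin{enumerate}[label=(\arabic*)]
\item Taking $\PP = \{0,2\}$ gives an algebra that is simple in every odd characteristic but not in characteristic zero. This cannot happen for untwisted Steinberg algebras, even of non-Hausdorff groupoids \cite{SS2021}.

\item The phenomena above are not confined to groupoids with one unit. Let $H$ be any minimal effective ample Hausdorff groupoid, and pull a $2$-cocycle $\sigma$ on a group $\Gamma$ back to $H \times \Gamma$. The resulting algebra is $A_K(H) \otimes A_K(\Gamma,\sigma)$. For algebraically closed $K$, Lemma~\ref{lemma: central} shows that this is simple if and only if $A_K(\Gamma,\sigma)$ is simple.

\item Proposition~\ref{prop: relations} and Corollary~\ref{cor: no criterion} say what information a general simplicity criterion must use, but they do not supply such a criterion. Our complex examples contain nonabelian free groups, and we do not know whether Corollary~\ref{cor: no criterion}\ref{item: complex} has an analogue for amenable groupoids. We also do not know whether $N(G,c)$ is always a union of subgroups of $\C^\times$.
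\end{enumerate}
\end{remarks}

\end{document}
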